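\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\bM}{\mathbf M}\newcommand{\cK}{\mathcal K}\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}\newcommand{\cE}{\mathcal E}\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\begin{document}

\title[Blowup solutions on the critical mass surface]{Classification of blowup solutions to two dimensional cubic Schr\"odinger systems on the whole critical mass surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cubic Schr\"odinger systems on $\R^2$ with finitely or infinitely many components, each of which conserves its own mass. For attractive symmetric couplings we determine the set of mass vectors for which every $L^2$ solution scatters. On the whole boundary of this set we prove that a non-scattering solution is a soliton or a pseudo-conformal transform of a soliton. For finitely many components and couplings of any sign, the same holds at every minimal boundary point. Cheng, Ma and Zheng obtained this classification for one coupling, at the boundary point of least total mass. Our proof needs neither uniqueness nor nondegeneracy of ground states, and it also classifies the minimal-mass blowup solutions for every phase-invariant quartic potential.
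\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem}
This paper concerns the system
\begin{equation}\label{sys}
i\partial_tu_j+\Delta u_j=-F_j(u),\qquad F_j(u)=V_j(u)u_j,\qquad V_j(u)=\sum_{k\in\Z_N}a_{jk}|u_k|^2,
\end{equation}
on $\R\times\R^2$. Here $j\in\Z_N=\{1,\dots,N\}$, and $\Z_\infty=\Z$. The matrix $(a_{jk})$ is real and symmetric, with bounded entries. We call it \emph{attractive} if $\inf a_{jk}>0$, and we assume throughout that
\[
N<\infty\qquad\text{or}\qquad (a_{jk})\text{ is attractive}.
\]
The \emph{model coupling} is $a_{jj}=1$ and $a_{jk}=2$ for $j\ne k$. For $N=\infty$ it gives the resonant system of the focusing cubic equation on $\R^2\times\mathbb T$.

We write $|u|$ for the $\ell^2$ norm, and all function spaces are $\ell^2$-valued. The system is invariant under space-time translations, $L^2$ scaling, Galilean boosts, separate phase rotations of the components, time reversal, and the pseudo-conformal transformation
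\begin{equation}\label{pc}
u\longmapsto t^{-1}e^{i|x|^2/4t}\,u(-1/t,x/t).
\end{equation}
Put $G(u)=\sum_jV_j(u)|u_j|^2$. The following quantities are conserved, the last two for $H^1$ solutions:
\begin{itemize}
\item the mass vector $\bM(u)=(\|u_j\|_2^2)_j$, and hence the mass $M(u)=\|u\|_2^2$;
\item the energy $E(u)=\frac12\|\nabla u\|_2^2-\frac14\int G(u)$;
\item the momentum $\Pi(u)=\sum_j\Im\int\bar u_j\nabla u_j$.
\end{itemize}

\begin{definition}
A solution is a maximal-lifespan strong solution in $C(I;L^2)\cap L^4_{\rm loc}(I;L^4)$. It blows up forward (backward) in time if its $L^4_{t,x}$ norm is infinite on $[t_0,\sup I)$ (on $(\inf I,t_0]$). If it does neither, then $I=\R$ and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\pm\infty$, and we say that it scatters.
\end{definition}

\subsection{On the mass-critical nonlinear Schr\"odinger equation}
Let $Q_0$ be the positive radial solution of $\Delta Q_0-Q_0+Q_0^3=0$, and let $M_0=\|Q_0\|_2^2$. Weinstein \cite{We} proved that for scalar $f$,
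\begin{equation}\label{GN}
\|f\|_4^4\le 2M_0^{-1}\|f\|_2^2\|\nabla f\|_2^2 .
\end{equation}
By \cite{Kw}, the optimizers are the multiples of translates and dilates of $Q_0$. Dodson \cite{D1,D2} proved that solutions of the scalar focusing equation with mass below $M_0$ scatter. At mass $M_0$, Merle \cite{Me} classified finite time blowup in $H^1$, and global radial $H^1$ solutions were treated in \cite{KLVZ} (in dimensions $d\ge4$) and \cite{LZ}. After sequential convergence to the ground state had been established in \cite{Fa,D3}, Dodson \cite{D4} showed that the only $L^2$ blowup solutions at the threshold are solitons and their pseudo-conformal transforms. His proof rests on modulation around a unique nondegenerate ground state. So does the recent extension to the Hartree equation by Ma, Miao and Zheng \cite{MMZ}.

\subsection{On the mass-critical coupled system}
For the model coupling, Cheng, Guo, Hwang and Yoon \cite{CGHY} proved scattering when $M(u)<\frac N{2N-1}M_0$. For $N=\infty$ their bound is $\frac12M_0$, and the data lie in the weighted space $L^2_xh^1$. Cheng, Ma and Zheng \cite[Theorem 1.1]{CMZ} classified the blowup solutions with $M(u)=\frac N{2N-1}M_0$ for finite $N$. They remark that their method extends to other positive couplings whose ground state is unique and nondegenerate. For finite systems with a defocusing quartic potential, scattering for all $L^2$ data was proved by Wang \cite{Wa}.

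The focusing results above use only the total mass. Since every component mass is conserved, the actual threshold is a hypersurface. For a nonzero sequence $m\ge0$ with $|m|:=\sum_jm_j<\infty$, define
\begin{equation}\label{kappa}
\kappa(m)=\sup\Big\{\frac{\int G(f)}{2\|\nabla f\|_2^2}:\ 0\ne f\in H^1,\ \bM(f)\le m\Big\},
\end{equation}
where inequalities between vectors are componentwise. For two components, a constant of this kind appears in the work of Guo, Zeng and Zhou \cite{GZZ} on trapped condensates. The function $\kappa$ is nondecreasing and homogeneous of degree one, and
\begin{equation}\label{pos}
\kappa(m)\le1\quad\Longleftrightarrow\quad E(f)\ge0\ \text{ whenever }f\in H^1,\ \bM(f)\le m .
\end{equation}
We call $m$ \emph{critical} if $\kappa(m)=1$. A critical $m$ is \emph{minimal} if no other critical vector lies below it. A \emph{ground state} for a critical $m$ is a function $Q\in H^1$ with $\bM(Q)=m$ and $E(Q)=0$. By Lemma \ref{gs}, it satisfies
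\begin{equation}\label{EL}
-\Delta Q_j+\omega_jQ_j=V_j(Q)Q_j
\end{equation}
with frequencies $\omega_j>0$ that may depend on $j$.

\subsection{Main results}

\begin{theorem}[Dynamics in terms of the mass vector]\label{main}
Let $m\ge0$ be a nonzero summable sequence indexed by $\Z_N$.
\begin{enumerate}
\item If $\kappa(m)<1$, every solution with $\bM(u)=m$ scatters.
\item If $m$ is a minimal critical vector, then ground states for $m$ exist. Every solution with $\bM(u)=m$ that does not scatter is either a soliton,
\begin{equation}\label{sol}
u_j(t,x)=e^{ix\cdot\xi-it|\xi|^2}e^{i\omega_jt}Q_j(x-2t\xi),\qquad I=\R,
\end{equation}
or a pseudo-conformal transform of a soliton,
\begin{equation}\label{psol}
u_j(t,x)=\frac1{t-T_*}e^{\frac{i|x-x_0|^2}{4(t-T_*)}}e^{-\frac{i\omega_j}{t-T_*}}Q_j\Big(\frac{x-x_0}{t-T_*}\Big),\qquad I=(-\infty,T_*)\text{ or }(T_*,\infty).
\end{equation}
Here $Q$ is a ground state for $m$, and $\xi,x_0\in\R^2$.
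\item If $\kappa(m)>1$, some solution with $\bM(u)=m$ blows up in finite time in both directions.
\end{enumerate}
If the coupling is attractive, every critical vector is minimal, so these three cases cover all $m$.
\end{theorem}

For the model coupling there is also an explicit criterion.

\begin{corollary}\label{cor}
Take the model coupling with $N\le\infty$, and let $u$ be a solution whose mass vector satisfies
\begin{equation}\label{crit}
\sum_j\frac{m_j}{m_j+M_0}\le\frac12 .
\end{equation}
Then $u$ scatters, unless it has exactly $n<\infty$ nonzero components and is given by \eqref{sol} or \eqref{psol} with these components of $Q$ equal to $e^{i\gamma_j}\sqrt{\omega/(2n-1)}\,Q_0(\sqrt\omega(x-x_1))$ and $\omega_j=\omega$.
\end{corollary}

By concavity, $|m|=\frac N{2N-1}M_0$ implies \eqref{crit}, with equality only when all $m_j$ are equal. Thus \cite[Theorem 1.1]{CMZ} follows, and it corresponds to a single point of the critical surface. For $N=\infty$, \eqref{crit} is strict whenever $|m|\le\frac12M_0$. Hence all such solutions scatter, with no weight in $j$.

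At the least total mass, the diagonal form of \eqref{sys} is not needed.

\begin{theorem}[General quartic potentials]\label{gen}
Let $N<\infty$. Let $G$ be a real homogeneous quartic polynomial on $\C^N$ with $G(e^{i\theta}z)=G(z)$ and $\gamma:=\max_{|z|=1}G(z)>0$. Let $u$ be a non-scattering solution of $i\partial_tu+\Delta u=-\frac14(\nabla G)(u)$ with $M(u)\le M_0/\gamma$. Then $u$ is given by \eqref{sol} or \eqref{psol} with $\omega_j=\omega$ and
\[
Q(x)=\sqrt{\omega/\gamma}\;Q_0(\sqrt\omega(x-x_1))\,z,\qquad |z|=1,\quad G(z)=\gamma .
\]
\end{theorem}

The maxima of $G$ may be degenerate or may form a continuum. For symmetric couplings this removes both hypotheses in \cite[Remark 1.1]{CMZ}.

\begin{remark}
Minimality cannot be dropped for non-attractive couplings. For two uncoupled focusing equations, $m=(M_0,\frac12M_0)$ is critical, and a soliton in the first component can be paired with a scattering solution in the second. We do not describe the dynamics at such non-minimal vectors. Nor do we claim that the ground state for a given $m$ is unique up to symmetries.
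\end{remark}

\begin{remark}
For the model coupling with $N=\infty$, \cite[Theorem 1.2]{CMZ} states a scattering criterion slightly above mass $\frac12M_0$. It needs a correction. Its first case asserts scattering when $\sum j^2m_j\le\frac34|m|$ and $|m|<\frac23M_0$. The soliton whose nonzero components are $u_{-1}=u_0=u_1=e^{it}Q_0/\sqrt5$ satisfies both conditions. Theorem \ref{main} gives the sharp criterion. We do not use the results of \cite{CGHY,CMZ} in our proofs.
\end{remark}

\subsection{Summary of the proof}
Fix $m$ with $\kappa(m)\le1$. Define the scale $\lambda(f)$ of $f\in L^2\setminus\{0\}$ as the unique solution of
\[
\Phi_f(\lambda):=\iint e^{-|x-y|^2/\lambda^2}|f(x)|^2|f(y)|^2\,dx\,dy=\tfrac12M(f)^2 .
\]
Let $E_*(g)=\min_\xi E(e^{-ix\cdot\xi}g)=E(g)-|\Pi(g)|^2/2M(g)$. In place of the distance to a ground state we use the \emph{defect}
\begin{equation}\label{defect}
\delta(f)=\inf\big\{\lambda(f)^2E_*(g)+\|f-g\|_2^2:\ g\in H^1,\ \bM(g)\le m\big\},
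\end{equation}
a Moreau--Yosida regularization of the energy. It is nonnegative and continuous. It is invariant under the group $\mathcal G$ generated by translations, $L^2$ dilations and multiplications by $e^{i\theta+ix\cdot\xi}$.

Let $\cK$ be a compact subset of $\{f\in L^2:\bM(f)=m,\ \lambda(f)=1\}$. A solution is \emph{almost periodic} (with compact set $\cK$) if $u(t)\in\mathcal G\cK$ for $0\le t<T_+:=\sup I$. Theorem \ref{main} reduces to the next two statements.

\begin{theorem}\label{rigid}
There is $\eta_*=\eta_*(\cK)>0$ such that an almost periodic solution with $\delta(u(t))\le\eta_*$ on $[0,T_+)$ has the form \eqref{sol} if $T_+=\infty$, and the form \eqref{psol} if $T_+<\infty$.
\end{theorem}

\begin{theorem}\label{seq}
Every almost periodic solution satisfies $\liminf_{t\to T_+}\delta(u(t))=0$.
\end{theorem}

The overall scheme is Dodson's \cite{D4}, as in \cite{CMZ}: a long time Strichartz estimate, a virial inequality, almost monotonicity of the scale, almost conservation of a truncated energy, and the pseudo-conformal transformation. The difference is that we never linearize around a ground state. Two consequences of \eqref{pos} take the place of the spectral analysis.

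First, we show that the frequencies $\omega_j$ are positive, so any loss of mass costs energy. As a result $\delta$ controls the tails of $u$ in space and in frequency. Second, an inequality of Banica \cite{Ba} shows that the scale moves at speed $O(\sqrt\delta)$. Motion along the set of ground states is never estimated. An interaction Morawetz identity \cite{CKSTT}, averaged over dyadic radii, makes it unnecessary to follow the spatial center.

The long time Strichartz estimate originates in \cite{D2}. We give a direct proof of the version we need, based on an interaction functional of two mass densities. Such bilinear arguments go back to Planchon and Vega \cite{PV}; see also \cite{IT}. Closely related directional estimates, and norms with a supremum over translations, appear in \cite{SZ,Wa}.

\medskip\noindent\textbf{Organization of the paper.}
Section \ref{s2} deduces Theorem \ref{main} from Theorems \ref{rigid} and \ref{seq}. Section \ref{s3}, which does not depend on Section \ref{s2}, contains the variational analysis. The long time Strichartz estimate and the virial inequality are proved in Sections \ref{s4} and \ref{s5}. Theorem \ref{rigid} is proved in Section \ref{s6}, Corollary \ref{cor} and Theorem \ref{gen} in Section \ref{s7}, and Theorem \ref{seq} in the appendix.

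\subsection{Notation and preliminaries}
Implicit constants may depend on the coupling, on $m$ and on $\cK$. We fix $\sigma=10^4$ and write $\langle z,z'\rangle=\sum\bar z_jz'_j$. Let $\varphi$ be smooth and radial, with $0\le\varphi\le1$, $\varphi=1$ on $\{|\xi|\le1\}$ and $\varphi=0$ on $\{|\xi|\ge2\}$. Put $u_{\le K}=P_{\le K}u=\varphi(D/K)u$ and $u_{>K}=P_{>K}u=u-u_{\le K}$. On a time interval, $\|w\|_S=\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^4_{t,x}}$.

The Strichartz estimates hold for $\ell^2$-valued functions, and $|F(u)-F(v)|\lesssim(|u|^2+|v|^2)|u-v|$. The usual local theory \cite{TVZ} therefore applies. Small solutions scatter, and $H^1$ regularity persists with a bound depending on the $L^4_{t,x}$ norm. We also have \emph{stability}. Suppose that $\tilde u$ solves \eqref{sys} on $J\ni t_0$ up to an error $e$, and that $\|\tilde u\|_S\le B$. If $\eps=\|u(t_0)-\tilde u(t_0)\|_2+\|e\|_{L^{4/3}_{t,x}}$ is small in terms of $B$, then the solution $u$ exists on $J$ and $\|u-\tilde u\|_S\le C_B\eps$.

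\section{Theorems \ref{rigid} and \ref{seq} imply Theorem \ref{main}}\label{s2}

\begin{proposition}\label{PS}
Let $\mu>0$, and suppose that every solution with $\bM(u)\le m$ and $M(u)<\mu$ scatters. Let $u_n$ be solutions with $\bM(u_n)\le m$ and $M(u_n)\to\mu$, whose $L^4_{t,x}$ norms on $\{t\ge0\}$ and on $\{t\le0\}$ both tend to infinity. Then a subsequence of $u_n(0)$ converges in $L^2$ modulo $\mathcal G$.
\end{proposition}

\begin{proof}
This is the argument of \cite{TVZ}. The inverse Strichartz theorem \cite{MV,BV} says the following. If scalar functions $f_n$ are bounded in $L^2$ and $\|e^{it\Delta}f_n\|_{L^4_{t,x}}\ge\eps$, then, after applying suitable linear flows and elements of $\mathcal G$, a subsequence has a weak limit of norm at least $c(\eps)$.

This extends to vector sequences with $\bM(f_n)\le m$. Indeed, by Strichartz the components with large $|j|$ contribute at most $\eps/2$, so the scalar theorem applies to one of finitely many components. Subtracting a weak limit lowers the mass of every set of components, up to $o(1)$, so the extraction can be iterated. We obtain the usual decomposition
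\[
u_n(0)=\sum_{\alpha\le\beta}g_n^\alpha e^{it_n^\alpha\Delta}\phi^\alpha+r_n^\beta,\qquad g_n^\alpha\in\mathcal G,\qquad \bM(\phi^\alpha)\le m.
\]
The parameters are asymptotically orthogonal, the masses decouple, and $\limsup_n\|e^{it\Delta}r_n^\beta\|_{L^4_{t,x}}\to0$ as $\beta\to\infty$.

Suppose that $M(\phi^\alpha)<\mu$ for all $\alpha$. The nonlinear profiles $v_n^\alpha$ have the mass vectors of the $\phi^\alpha$, so they scatter. All but finitely many satisfy $\|v_n^\alpha\|_{L^4_{t,x}}^4\lesssim M(\phi^\alpha)^2$. By orthogonality, $|v_n^\alpha||v_n^{\alpha'}|\to0$ in $L^2_{t,x}$ for $\alpha\ne\alpha'$. Hence $\sum_{\alpha\le\beta}v_n^\alpha+e^{it\Delta}r_n^\beta$ is an approximate solution with bounded norm, and stability bounds $\|u_n\|_{L^4_{t,x}}$. This is a contradiction.

So there is one profile, and the remainder tends to zero in $L^2$. If $t_n^1\to\pm\infty$ along a subsequence, then the linear evolution of $u_n(0)$, and hence $u_n$, is small on a half-line. Thus $t_n^1$ is bounded.
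\end{proof}

In particular, under the hypothesis on $\mu$, a solution with $\bM(u)\le m$ and $M(u)=\mu$ that blows up forward is almost periodic.

\begin{proposition}\label{ap}
If $\kappa(m)\le1$, every almost periodic solution with mass vector $m$ has the form \eqref{sol} or \eqref{psol}. In particular $\kappa(m)=1$.
\end{proposition}

\begin{proof}
If $\delta(u(t))\le\eta_*$ near $T_+$, apply Theorem \ref{rigid}. Otherwise Theorem \ref{seq} gives $s_n<s_n'$, both tending to $T_+$, such that
\[
\delta(u(s_n))=\eta_*,\qquad \delta(u(t))\le\eta_*\text{ on }[s_n,s_n'],\qquad\delta(u(s_n'))\to0 .
\]
By Lemma \ref{par}, the $L^4_{t,x}$ norms of $u$ on $[0,s_n]$ and on $[s_n,s_n']$ tend to infinity. Modulo $\mathcal G$, a subsequence of $u(s_n)$ converges to some $f\in\cK$. Let $w$ be the solution with $w(0)=f$.

By stability, $w$ blows up backward, and for $t\ge0$ we have $\delta(w(t))\le\eta_*$ and $w(t)\in\mathcal G\cK$. (The set $\mathcal G\cK$ is closed, because divergent sequences in $\mathcal G$ tend weakly to zero.) So Theorem \ref{rigid} applies to $w$. But \eqref{sol} has zero defect, whereas $\delta(f)=\eta_*$. And \eqref{psol} on $(-\infty,T_*)$ does not blow up backward. This is a contradiction.
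\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Suppose that some solution with $\bM(u)\le m$ blows up, and let $\mu>0$ be the infimum of the masses of such solutions. Take a minimizing sequence, and translate it in time so that Proposition \ref{PS} applies. By stability, the limit is the initial value of a solution of mass $\mu$ that blows up in both directions. This solution is almost periodic, with mass vector $m'\le m$. Proposition \ref{ap} gives $\kappa(m)\ge\kappa(m')=1$, a contradiction.

(2) Ground states exist by Lemma \ref{gs} and minimality. By (1), Proposition \ref{PS} applies with $\mu=|m|$. After time reversal, which preserves the families \eqref{sol} and \eqref{psol}, we may assume that $u$ blows up forward. Then $u$ is almost periodic, and Proposition \ref{ap} applies.

(3) There is a compactly supported $f\in H^1$ with $\bM(f)\le m$ and $E(f)<0$. Add to each $f_j$ the function $(m_j-\|f_j\|_2^2)^{1/2}r^{-1}\phi((x-x_r)/r)$, where $\phi\in C_c^\infty$, $\|\phi\|_2=1$, and $x_r$ is chosen to make the supports disjoint. For large $r$ the result has mass vector $m$ and negative energy. The identity $\partial_t^2\int|x|^2|u|^2=16E$ bounds the lifespan on both sides \cite{Gl}.

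The last assertion of the theorem is part of Lemma \ref{gs}.
\end{proof}

\section{Variational analysis}\label{s3}
From here until Section \ref{s7}, and in the appendix, $\kappa(m)\le1$.

\subsection{Ground states}

\begin{lemma}\label{two}
\textup{(a)} If $\|h\|_{H^1}\le B$, then $E(h)\ge-C_B\sum_j(\|h_j\|_2^2-m_j)_+$.

\textup{(b)} Let $g\in H^1$, $\mu\ge0$ and $\bM(g)+\mu\le m$. Let $\phi_j$ be real functions with $\|\phi_j\|_2=1$, taken from a fixed finite subset of $C_c^\infty$. Then
\[
E(g)\ge\frac12\sum_j\mu_j\int\big(V_j(g)\phi_j^2-|\nabla\phi_j|^2\big)-C|\mu|^2 .
\]
\end{lemma}

\begin{proof}
(a) Let $\tilde h_j=\theta_jh_j$ with $\theta_j=\min(1,\sqrt{m_j}/\|h_j\|_2)$. Then $|G(h)-G(\tilde h)|\lesssim|h|^2\sum(1-\theta_j^2)|h_j|^2$, and $\int|h|^2|h_j|^2\lesssim_B\|h_j\|_2\|\nabla h_j\|_2$. The kinetic energy drops by $\frac12\sum(1-\theta_j^2)\|\nabla h_j\|_2^2$. Hence $0\le E(\tilde h)\le E(h)+C_B\sum(1-\theta_j^2)\|h_j\|_2^2$.

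(b) Apply \eqref{pos} to $\tilde g_j=(|g_j|^2+\mu_j\phi_j^2)^{1/2}$, and use $|\nabla\tilde g_j|^2\le|\nabla g_j|^2+\mu_j|\nabla\phi_j|^2$.
\end{proof}

\begin{lemma}\label{gs}
Let $m$ be critical. There is $Q\ne0$ with $\bM(Q)\le m$ and $E(Q)=0$. Every ground state $Q$ for $m$ satisfies \eqref{EL} with $\omega_j>0$. For each such $Q$ there are $c>0$ and functions $\phi_j$ as in Lemma \ref{two} such that
\begin{equation}\label{neg}
\int\big(V_j(Q)\phi_j^2-|\nabla\phi_j|^2\big)\ge c\qquad\text{whenever }m_j>0 .
\end{equation}
If the coupling is attractive, then $m$ is minimal.
\end{lemma}

\begin{proof}
Take a maximizing sequence in \eqref{kappa} with $\|\nabla f_n\|_2=1$, so that $E(f_n)\to0$. By \eqref{GN}, the components with large $|j|$ contribute little to $\|f_n\|_4$. So along a subsequence one fixed component is bounded below in $L^4$. By Lions' lemma \cite{Li}, after translations $f_n\rightharpoonup Q\ne0$ in $H^1$. Since $m$ is summable, the convergence is strong in $L^4_{\rm loc}$. It follows that
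\[
E(f_n)=E(Q)+E(f_n-Q)+o(1),\qquad \sum_j(\|f_{n,j}-Q_j\|_2^2-m_j)_+\to0 .
\]
Lemma \ref{two}(a) gives $E(Q)\le0$, so $E(Q)=0$.

A ground state minimizes $E$ under the constraint $\bM\le m$. This gives \eqref{EL} with $\omega_j\ge0$ when $m_j>0$; for the other $j$ the value of $\omega_j$ is irrelevant. The vector $(|Q_j|)_j$ is a ground state with the same frequencies. Let $m_j>0$ and $q=|Q_j|$. As $V_j\in L^p$ for all $1\le p<\infty$, the function $q$ is $C^1$, and it is positive by Harnack's inequality.

Suppose that $\omega_j=0$. Testing the equation with $\zeta^2/q$, where $\zeta=\varphi(\cdot/r)$, gives
\[
\int\zeta^2|\nabla\log q|^2\le4\|\nabla\zeta\|_2^2+2\|V_j\|_1 .
\]
The right side does not depend on $r$, so $\nabla\log q\in L^2(\R^2)$. The mean of $\log q$ over $\{|x|=r\}$ is then $O(\sqrt{\log r})$. By Jensen's inequality $q\notin L^2$, which is false. Hence $\omega_j>0$.

If $N<\infty$, \eqref{neg} holds with $\phi_j$ close to $|Q_j|/\sqrt{m_j}$ in $H^1$. If the coupling is attractive, then $V_j(Q)\gtrsim|Q|^2$ uniformly in $j$. In two dimensions there are cutoffs that equal one on a given ball and have arbitrarily small Dirichlet energy. So one function $\phi$ gives \eqref{neg} for all $j$, and this works for every $Q\ne0$.

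Finally, let the coupling be attractive, and suppose that $m'\le m$, $m'\ne m$ is critical. Take $Q\ne0$ with $\bM(Q)\le m'$ and $E(Q)=0$. Lemma \ref{two}(b) with a small $\mu\ne0$ gives $E(Q)>0$, a contradiction.
\end{proof}

\subsection{Properties of the defect}

\begin{lemma}\label{def}
There is $\eta>0$ such that the following hold for $f\in\cK$ and $g\in H^1$ with $\bM(g)\le m$ and $\|f-g\|_2\le\eta$.
\begin{enumerate}
\item If $E(e^{-ix\cdot\xi}g)\le1$, then $\|g\|_{H^1}+|\xi|\lesssim1$. Moreover, $\delta(f)=0$ exactly when $e^{-ix\cdot\xi}f$ is a ground state for some $\xi$.
\item If $\delta(f)\le\eta$, then $E_*(g)\gtrsim|m|-M(g)$.
\item If $E(g)+\|f-g\|_2^2\le2\delta(f)$ and $\delta(f)$ is small enough, then for $r\ge1$,
\begin{gather}
\int_{|x|>r}(|g|^2+|\nabla g|^2)\,dx+\int_{|\xi|>r}|\xi|^2|\hat g|^2\,d\xi\lesssim\delta(f)+r^{-\sigma},\label{tail}\\
E(f_{\le r})\lesssim r^2\big(\delta(f)+r^{-\sigma}\big).\label{en}
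\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By compactness there is $B$ with $\|(|g|-B)_+\|_2\le2\eta$. By \eqref{GN}, $\|g\|_4^4\lesssim\eta^2\|\nabla|g|\|_2^2+B^2$. For small $\eta$ this bounds $e^{-ix\cdot\xi}g$ in $H^1$. Half the mass of $\hat g$ lies in a fixed ball, so $|\xi|\lesssim1$. If $\delta(f)=0$, a minimizing sequence in \eqref{defect} therefore converges to $f$ weakly in $H^1$ and strongly in $L^4$, which gives $E_*(f)=0$. The converse is clear.

(2) For small $\eta$, $g$ is close in $L^2$ to the compact set $\cK\cap\{\delta=0\}$. The left side of \eqref{neg} depends only on the moduli $|Q_k|$, and it is continuous in $Q\in L^2$ uniformly in $j$. Cover the compact set by finitely many small balls. Then apply Lemma \ref{two}(b) to $e^{-ix\cdot\xi}g$ with $\mu=m-\bM(g)$.

(3) Write $\delta=\delta(f)$ and $\tau(r)=\int_{|x|>r}|g|^2$. Take cutoffs with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $\{|x|\le r\}$ and $\chi=0$ on $\{|x|\ge2r\}$. Then
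\[
E(g)\ge E(\chi g)+\tfrac12\|\nabla(\tilde\chi g)\|_2^2-Cr^{-2}\tau(r)-C\int\tilde\chi^2|g|^4 .
\]
Since $g$ is bounded in $L^6$, we have
\[
\int\tilde\chi^2|g|^4\le\|g\|_{L^4(|x|>r)}^2\|\tilde\chi g\|_4^2\lesssim\tau(r)^{3/4}\|\nabla(\tilde\chi g)\|_2 .
\]
For large $r$, part (2) gives $E(\chi g)\gtrsim\tau(2r)$. Hence
\[
\int_{|x|>2r}(|g|^2+|\nabla g|^2)\le C\delta+C\big(r^{-2}+\tau(r)^{1/2}\big)\tau(r).
\]
The coefficient of $\tau(r)$ is below $2^{-\sigma-1}$ when $r$ is large and $\delta$ is small. Iteration bounds the first term in \eqref{tail}.

Let $\beta(r)$ be the second term in \eqref{tail}, and let $g^r$ be the sharp Fourier truncation of $g$ to $\{|\xi|\le r\}$. Every nonzero term in $\int(G(g)-G(g^r))$ has two factors at frequency at least $r/4$. By the embedding $H^{1/2}\subset L^4$, the integral is $O(r^{-1}\beta(r/4))$. As $E(g^r)\ge0$, we get $\beta(r)\le4\delta+Cr^{-1}\beta(r/4)$, and we iterate again.

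For \eqref{en}, put $v=f_{\le r}$, $w=v-g$ and $\eps^2=r^2(\delta+r^{-\sigma})$. By \eqref{tail}, $\|w\|_{H^1}^2+|m|-M(v)\lesssim\eps^2$. If $\eps\ge1$, use $E(v)\lesssim\|\nabla v\|_2^2$. Otherwise $E(g+w)+E(g-w)=2E(g)+O(\eps^2)$. The parallelogram law gives
\[
\|g_j-w_j\|_2^2-m_j\le2\|w_j\|_2^2+m_j-\|v_j\|_2^2 .
\]
So $E(g-w)\ge-C\eps^2$ by Lemma \ref{two}(a), and \eqref{en} follows.
\end{proof}

We also use Banica's inequality \cite{Ba}. If $\bM(g)\le m$ and $\theta$ is real and Lipschitz, then $E(e^{i\alpha\theta}g)\ge0$ for all $\alpha\in\R$. Taking the discriminant in $\alpha$ gives
\begin{equation}\label{ban}
\Big|\int\nabla\theta\cdot\Im\langle g,\nabla g\rangle\Big|^2\le2E(g)\int|\nabla\theta|^2|g|^2 .
\end{equation}

\subsection{The geometric parameters}
Let $u$ be almost periodic, and write $\delta(t)=\delta(u(t))$ and $\lambda(t)=\lambda(u(t))$. If $\delta$ vanishes at some time, then $u$ is the soliton \eqref{sol}, by Lemmas \ref{gs} and \ref{def} and uniqueness. So we assume that $\delta(t)>0$ for all $t$. We have
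\[
u(t,x)=\lambda(t)^{-1}e^{i\theta(t)+ix\cdot\xi(t)}f_t\big((x-x(t))/\lambda(t)\big),\qquad f_t\in\cK .
\]
When $\delta(t)$ is small, choose $g$ that attains the infimum \eqref{defect} up to a factor $2$, and call it the \emph{approximant} of $u(t)$. Redefine $\xi(t)=\Pi(g)/M(g)$. By Lemma \ref{def}(1), this only enlarges $\cK$ by a bounded set of boosts and phases.

Working \emph{in the frame of $t$} means applying symmetries so that $\lambda(t)=1$ and $x(t)=\xi(t)=0$. In this frame $E(g)=E_*(g)$, so Lemma \ref{def}(3) applies. In particular,
\begin{equation}\label{utail}
\int_{|x|>r}|u(t)|^2+\|u_{>r}(t)\|_2^2\lesssim\delta(t)+r^{-\sigma}\qquad(r\ge1).
\end{equation}

Fix $\tau_0>0$ such that all solutions with data in $\cK$ exist on $[0,\tau_0]$. Put $t_0=0$, $t_{n+1}=t_n+\tau_0\lambda(t_n)^2$ and $J_n=[t_n,t_{n+1}]$. Then $t_n\to T_+$. We write $\lambda_n,\xi_n,\delta_n$ for the values at $t_n$, and $\nu_n=1/\lambda_n$. A \emph{block} is a finite union of consecutive intervals $J_n$. We identify it with its set of indices.

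\begin{lemma}\label{par}
In the frame of $t_n$, the restriction of $u$ to $J_n$ lies in a fixed compact subset of $C_tL^2_x\cap L^4_{t,x}$, and its $L^4_{t,x}$ norm is comparable to $1$. For $t\in J_n$ we have $\lambda(t)\sim\lambda_n$, $|\xi(t)-\xi_n|\lesssim\nu_n$ and $\delta(t)\sim\delta_n$. Moreover,
\begin{equation}\label{speed}
|\log(\lambda_{n+1}/\lambda_n)|+\lambda_n|\xi_{n+1}-\xi_n|\lesssim\sqrt{\delta_n}.
\end{equation}
\end{lemma}

\begin{proof}
The statements that do not involve $\delta$ follow from compactness of $\cK$ and stability. Work in the frame of $t_n$. If $\delta$ is small at one time of $J_n$, evolve the approximant at that time by \eqref{sys}. Stability and conservation of $E_*$ and $\bM$ show that $\delta$ is at most $C$ times larger on the rest of $J_n$. As $\delta$ is bounded, $\delta(t)\sim\delta_n$.

For \eqref{speed} we may assume that $\delta_n$ is small. Let $g(t)$ be the evolution of the approximant at $t_n$. On $J_n$ it is bounded in $H^1$, and
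\[
\|u-g\|_2\lesssim\sqrt{\delta_n},\qquad E(g)\le2\delta_n,\qquad\Pi(g)=0 .
\]
The local mass law and \eqref{ban}, with $\theta=e^{-|x|^2}*|g|^2$, give $|\partial_t\Phi_{g(t)}(1)|\lesssim\sqrt{\delta_n}$. Hence $\Phi_{u(t_{n+1})}(1)=\frac12|m|^2+O(\sqrt{\delta_n})$. By compactness $\Phi'_{u(t_{n+1})}(\lambda)\gtrsim1$ for $\lambda\sim1$, so $|\lambda_{n+1}-1|\lesssim\sqrt{\delta_n}$.

The approximant at $t_{n+1}$ is bounded in $H^1$, and it lies within $O(\sqrt{\delta_n})$ of $g(t_{n+1})$ in $L^2$. Its momentum is therefore $O(\sqrt{\delta_n})$.
\end{proof}

\section{A priori estimates for the high frequencies}\label{s4}
Let $u$ be a solution and $J$ a compact interval in its lifespan. Write $w^y(t,x)=w(t,x+y)$, and define
\[
\|w\|_X=\|w\|_S+\sup_y\big\||w||u^y|\big\|_{L^2_{t,x}},\qquad\cA(K)=\|u_{>K}\|_X .
\]
The norm is translation invariant, so convolution with a finite measure is bounded on it. In particular, $\cA(K')\lesssim\cA(K)$ for $K'\ge2K$. The function $v=u_{\le K}$ solves
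\[
i\partial_tv+\Delta v+F(v)=-\cN_K,\qquad \cN_K=P_{\le K}F(u)-F(v).
\]
In the next three lemmas the constants depend only on the coupling and on $M(u)$.

\subsection{Commutator and bilinear estimates}

\begin{lemma}\label{comm}
Let $\mathcal T=\tau(D/K)$ for a fixed $\tau\in C_c^\infty$, and let $b(t,x)$ be bounded and real. Then
\begin{gather}
\int_J\Big|\int b\,\Re\langle\cN_K,\mathcal Tu\rangle\,dx\Big|dt\lesssim\|b\|_\infty\cA(K/100)^2+\int_J\|b_{>K/10}(t)\|_\infty\|u(t)\|_4^4\,dt,\label{c1}\\
|E(v(t))-E(v(t'))|\lesssim K^2\cA(K/100)^2\qquad(t,t'\in J).\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
Write $P=P_{\le K}$, $l=u_{\le K/100}$ and $h=u-l$. Since $Pl=l$ and $PF(l)=F(l)$, we have $\cN_K=\cN'+\cN''$, where
\[
\cN'=P(F'(l)h)-F'(l)Ph
\]
and $\cN''$ is at least quadratic in $h$. Replacing $P$ by $P-1$ does not change $\cN'$, so its spectrum lies in $\{|\xi|\ge9K/10\}$.

Each of $\langle\cN'',\mathcal Tu\rangle$ and $\langle\cN',\mathcal Th\rangle$ is bounded by an average of products $|h^{y_1}||h^{y_2}||u^{y_3}||u^{y_4}|$. Its $L^1_{t,x}$ norm is therefore $O(\|h\|_X^2)$. The remaining term $\langle\cN',\mathcal Tl\rangle$ has spectrum in $\{|\xi|\ge K/2\}$, so in it we may replace $b$ by $b_{>K/10}$. This proves \eqref{c1}.

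Next, $\partial_tE(v)=-\Re\int\langle\Delta v+F(v),i\cN_K\rangle$. The term with $\Delta v$ is covered by \eqref{c1} with $b=1$. For the other term, $\cN'$ is orthogonal to $F(l)$. Bernstein's inequality gives $|F(v)|\lesssim K^2|v|$ and $|F(v)-F(l)|\lesssim K^2|Ph|$. So each remaining term is bounded by $K^2$ times an average of the same products.
\end{proof}

\begin{lemma}\label{bil}
Let $l=u_{\le L}$, $\cA(L/100)\le1$ and $K\ge100L$. Let $z\in C(J;L^2)$ have spectrum in $\{|\xi|\ge K\}$, and let $(i\partial_t+\Delta)z=f\in L^{4/3}_{t,x}+L^1_tL^2_x$. Then
\[
\|z\|_Y^2:=\sup_y\big\||z||l^y|\big\|_{L^2_{t,x}}^2\lesssim\frac LK\Big(\|z\|_{L^\infty_tL^2_x}^2+\sup_y\big\||f||z^y|\big\|_{L^1_{t,x}}\Big).
\]
\end{lemma}

\begin{proof}
Split $z$ smoothly into dyadic annuli $|\xi|\sim K'$, with $K'\in\{K,2K,\dots\}$, and split each annulus into four sectors. The multipliers have kernels bounded in $L^1$. It suffices to prove the bound with $L/K'$ in place of $L/K$ for each piece, and then to sum the square roots. So we may assume that the spectrum of $z$ is compact and lies in $\{\xi_1\ge K'/4\}$. After translating $z$, we may take $y=0$.

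Choose a real even Schwartz function $\psi_0$ on $\R$ with $\|\psi_0\|_2=1$, $\psi_0(0)\ne0$ and spectrum in $(-\frac1{20},\frac1{20})$. Put $\psi(s)=L^{1/2}\psi_0(Ls)$, $\Psi(s)=\int_{-\infty}^s\psi^2$, and
\[
\mathcal I(t)=\iint\Psi(x_1-y_1)|z(x)|^2|l(y)|^2\,dx\,dy .
\]
By the local mass laws, $\mathcal I'$ is the sum of
\begin{equation}\label{flux}
2\iint\psi^2(x_1-y_1)\Big(\Im\langle z,\partial_1z\rangle(x)\,|l(y)|^2-|z(x)|^2\,\Im\langle l,\partial_1l\rangle(y)\Big)dx\,dy
\end{equation}
and two source terms. The source term from $f$ has time integral $O(\||f||z|\|_{L^1_{t,x}})$. The other is $2\int b\,\Re\langle l,i\cN_L\rangle$, where $|b|\le\|z\|_2^2$ and $b_{>L/10}=0$. By \eqref{c1}, its time integral is $O(\|z\|_{L^\infty_tL^2_x}^2)$.

Since $\psi$ is real, $\psi^2\Im\langle z,\partial_1z\rangle=\Im\langle\psi z,\partial_1(\psi z)\rangle$, and likewise for $l$. The spectrum of $\psi z$ lies in $\{\xi_1\ge K'/4-L\}$, and that of $\psi l$ lies in $\{|\xi|\le3L\}$. By Plancherel's theorem, \eqref{flux} is at least
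\[
2(K'/4-4L)\iint\psi^2(x_1-y_1)|z(x)|^2|l(y)|^2\,dx\,dy .
\]
Bernstein's inequality, applied to $y\mapsto\psi(x_1-y_1)l(y)$ at $y=x$, gives $|l(x)|^2\lesssim L\int\psi^2(x_1-y_1)|l(y)|^2dy$. Integrate in time and use $0\le\mathcal I\lesssim\|z\|_2^2$.
\end{proof}

\begin{lemma}\label{step}
Let $0<\theta\le10^{-3}$, $\cA(\theta K/100)\le1$ and $t_*\in J$. Then, with $C$ independent of $\theta$,
\[
\cA(K)\le C\big(\|u_{>K}(t_*)\|_2+\theta^{1/2}\cA(K/4)+\cA(\theta K)^2\big).
\]
\end{lemma}

\begin{proof}
Let $l=u_{\le\theta K}$, $h=u-l$ and $w=u_{>K}$. By frequency support, $(i\partial_t+\Delta)w=f_1+f_2$, where $f_1=-P_{>K}(F'(l)u_{>K/4})$ and $f_2$ is at least quadratic in $h$. H\"older's inequality gives, for every $z$,
\[
\|f_2\|_{L^{4/3}_{t,x}}\lesssim\cA(\theta K)^2,\qquad\sup_y\big\||f_1||z^y|\big\|_{L^1_{t,x}}\lesssim\cA(K/4)\|z\|_Y .
\]

We estimate the Duhamel integral of $f_1$ by duality on $J\cap[t_*,\infty)=[t_*,t^*]$; the other half of $J$ is treated in the same way. Let $\phi$ have norm one in $L^{4/3}_{t,x}$ or in $L^1_tL^2_x$. The pairing of the Duhamel integral with $\phi$ equals, in modulus, the pairing of $f_1$ with
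\[
z(s)=\int_s^{t^*}e^{i(s-t)\Delta}P_{>K/2}\phi(t)\,dt .
\]
Strichartz gives $\|z\|_S\lesssim1$, and then Lemma \ref{bil} gives $\|z\|_Y\lesssim\theta^{1/2}$. Hence $\|w\|_S$ obeys the stated bound.

Lemma \ref{bil} applied to $w$ gives
\[
\|w\|_Y^2\lesssim\theta\big(\|w\|_S^2+\cA(\theta K)^2\|w\|_S+\cA(K/4)\|w\|_Y\big),
\]
so $\|w\|_Y$ obeys the bound as well. Finally, $\|w\|_X\le\|w\|_Y+(1+\|h\|_S)\|w\|_S$ and $\|h\|_S\lesssim1$.
\end{proof}

\subsection{Long time Strichartz estimate}
Let $u$ be almost periodic. For a block $J$, put
\[
\Omega(J)=\sum_{n\in J}|\xi_{n+1}-\xi_n|+\Big(\sum_{n\in J}\nu_n^{100}\Big)^{1/100}.
\]

\begin{theorem}\label{LTS}
There is $C_0$ with the following property. Let $J$ be a block, and apply a boost so that $\xi_n=0$ for some $n\in J$. If $K\ge L\ge C_0\Omega(J)$ and $t_*\in J$, then
\[
\cA(K)\lesssim\|u_{>L}(t_*)\|_2+(L/K)^\sigma .
\]
\end{theorem}

\begin{proof}
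We first claim that for each small $\eps$ there is $C(\eps)$ such that $\cA(K)\le\eps$ whenever $K\ge C(\eps)\Omega(J)$. Note that $|\xi_n|+\nu_n\le\Omega(J)$ on $J$. For a single interval, the claim follows from Lemma \ref{par}. We induct on the number of intervals, for all blocks and all admissible boosts at once.

Fix a small $\theta$, and let $\gamma\in[\theta/100,1/4]$. The numbers $|\xi_{n+1}-\xi_n|/\Omega(J)+(\nu_n/\Omega(J))^{100}$ have sum at most $2$. So $J$ splits into $O(\gamma^{-100})$ blocks $J'$, each of which is a single interval or satisfies $\Omega(J')\le\gamma\Omega(J)/10$.

On a block of the second kind, apply the inductive hypothesis at frequency $\gamma K/10$, centered at one of its $\xi_n$. The $X$ norm is Galilean invariant, and $|\xi_n|\le\gamma K/10$ if $C(\eps)$ is large. Hence $\|u_{>\gamma K}\|_{X(J')}\lesssim\eps$. On a single interval the same bound holds by Lemma \ref{par}, if $C(\eps)$ is large. Summing, $\cA(\gamma K)\lesssim\gamma^{-100}\eps$.

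By compactness we may also arrange that $\|u_{>K}(t_*)\|_2\le\eps^2$. If $\eps$ is small in terms of $\theta$, Lemma \ref{step} applies and gives
\[
\cA(K)\lesssim\eps^2+\theta^{1/2}\eps+\theta^{-200}\eps^2 .
\]
Choosing first $\theta$ and then $\eps$ small closes the induction.

Now let $C$ be the constant of Lemma \ref{step}. Choose $\theta$ with $C\theta^{1/2}\le4^{-\sigma-1}$, then $\eps\le1$ with $C\eps\le\theta^\sigma/4$, and put $C_0=C(\eps)$. For $K\ge100L/\theta$, the lemma gives
\[
\cA(K)\le C\|u_{>L}(t_*)\|_2+\tfrac14\big(4^{-\sigma}\cA(K/4)+\theta^\sigma\cA(\theta K)\big).
\]
For $L\le K\le100L/\theta$ we have $\cA(K)\le1$. Induction on $K$ yields $\cA(K)\le2C\|u_{>L}(t_*)\|_2+(100L/\theta K)^\sigma$.
\end{proof}

\begin{corollary}\label{err}
In the setting of Theorem \ref{LTS}, let $K\ge100L$, $v=u_{\le K}$ and
\[
\cE=\|u_{>L}(t_*)\|_2^2+(L/K)^\sigma .
\]
Then for $t,t'\in J$,
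\begin{equation}\label{ac}
\|u(t)-v(t)\|_2^2\lesssim\cE,\qquad|E(v(t))-E(v(t'))|\lesssim K^2\cE .
\end{equation}
If $|\nabla^\alpha b(t,x)|\lesssim\lambda(t)^{-\alpha}$ for $0\le\alpha\le\sigma$, then the left side of \eqref{c1} is $O(\cE)$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{LTS} with Lemma \ref{comm}. The last term in \eqref{c1} is at most $C\sum_{n\in J}(\nu_n/K)^\sigma\lesssim(\Omega(J)/K)^\sigma$.
\end{proof}

\section{A virial inequality}\label{s5}
For a function $v$, put $\rho=|v|^2$, $p=\Im\langle v,\nabla v\rangle$, $\mathsf S_{\alpha\beta}=\Re\langle\partial_\alpha v,\partial_\beta v\rangle$, and
\[
\Sigma(x,y)=\mathsf S(x)\rho(y)+\mathsf S(y)\rho(x)-p(x)\otimes p(y)-p(y)\otimes p(x).
\]
For every vector $e$ we have $(e\cdot p)^2\le\rho\,\mathsf S:e\otimes e$. Hence $\Sigma\ge0$ as a matrix, and
\begin{equation}\label{CS}
\big|e\cdot(p(x)\rho(y)-p(y)\rho(x))\big|^2\le\rho(x)\rho(y)\,\Sigma(x,y):e\otimes e .
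\end{equation}
Let $\Gamma$ be smooth, radial and convex, equal to $|x|^2/2$ for $|x|\le1$, and affine in $|x|$ for $|x|\ge2$. With $\Gamma_R=R^2\Gamma(\cdot/R)$, define
\begin{gather*}
B_R=\iint\nabla\Gamma_R(x-y)\cdot p(x)\rho(y),\qquad Z_R=\iint\nabla^2\Gamma_R(x-y):\Sigma(x,y),\\
D_R=Z_R-\frac12\iint\big(\Delta\Gamma_R(x-y)G(v(x))+\Delta^2\Gamma_R(x-y)\rho(x)\big)\rho(y).
\end{gather*}
All three are invariant under translations and boosts of $v$. Under $L^2$ scaling of $v$ and the corresponding change of $R$, the quantities $B_R$, $Z_R\,dt$ and $D_R\,dt$ are invariant.

\begin{lemma}\label{mor}
In the setting of Corollary \ref{err}, let $R=R(t)\ge\lambda(t)$. Then, differentiating at frozen $R$,
\begin{align}
\partial_tB_R&=D_R+RK\,e_1(t),\label{m1}\\
\partial_t\iint\beta_R(x-y)\rho(x)\rho(y)&=4\iint\nabla\beta_R(x-y)\cdot p(x)\rho(y)+R^2e_2(t),\label{m2}
\end{align}
where $\beta_R(x)=\frac12|x|^2\varphi(x/R)$ and $\int_J(|e_1|+|e_2|)\,dt\lesssim\cE$.
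\end{lemma}

\begin{proof}
The local conservation laws for $v$ read
\begin{align*}
\partial_t\rho&=-2\operatorname{div}p+2\Re\langle v,i\cN_K\rangle,\\
\partial_tp&=-2\operatorname{div}\mathsf S+\tfrac12\nabla(\Delta\rho+G(v))+\nabla\Re\langle v,\cN_K\rangle-2\Re\langle\cN_K,\nabla v\rangle .
\end{align*}
Integration by parts gives the main terms. Each error term has the form in \eqref{c1}, with weight $R^{-1}\nabla\Gamma_R*\rho$, $\Delta\Gamma_R*\rho$, $(RK)^{-1}\nabla\Gamma_R*p$ or $R^{-2}\beta_R*\rho$. Since $\|p\|_1\lesssim K$, the derivatives of order $\alpha$ of these weights are $O(R^{-\alpha})$. Apply Corollary \ref{err}.
\end{proof}

\begin{lemma}\label{low}
Let $M(v)\le|m|$ and $\chi=\varphi(4x/R)$. Then
\[
D_R\ge4M(\chi v)E_*(\chi v)-C\int_{|x|>R/4}\Big(|v|^4+R^{-2}\rho+\|v\|_4^4\frac R{|x|}\rho\Big)dx .
\]
\end{lemma}

\begin{proof}
We have $\nabla^2\Gamma_R(x-y)\ge\chi^2(x)\chi^2(y)\,\mathrm{Id}$ and $\Sigma\ge0$. Therefore
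\[
Z_R\ge2M(\chi v)\Big(\|\nabla(\chi v)\|_2^2+\int\chi\Delta\chi\,\rho\Big)-2|\Pi(\chi v)|^2 .
\]
The term with $\Delta\chi$, and the term with $\Delta^2\Gamma_R$ in $D_R$, are $O(R^{-2}\int_{|x|>R/4}\rho)$. In the quartic term, replacing $G(v)$ by $G(\chi v)$ costs $O(\int_{|x|>R/4}|v|^4)$. For $x\in\operatorname{supp}\chi$, the function $\frac12\Delta\Gamma_R(x-y)-\chi^2(y)$ vanishes when $|y|\le R/4$, and it is $O(R/|y|)$ otherwise.
\end{proof}

The last error in Lemma \ref{low} can be as large as the main term. We remove it by averaging in $R$.

\begin{proposition}\label{vir}
There are $c,C>0$ depending only on $\cK$, and for each $H\ge1$ a number $T_0(H)$, with the following property. Let $J$ be a block of $T\ge T_0(H)$ intervals with $\sum_{n\in J}\delta_n\le H/T$. Normalize $\lambda=1$ and $\xi=0$ at its first point. Put
\[
R_0=T^{1/50},\qquad K=R_0^2,\qquad v=u_{\le K},\qquad U(t)=\iint\beta_{R_0}(x-y)\rho(x)\rho(y),
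\]
and let $B$ be the average of $B_R$ over the radii $R=2^\alpha R_0\le K$, $\alpha=0,1,\dots$. Then for $t'\le t''$ and $t$ in $J$,
\begin{gather}
B(t'')-B(t')\ge c\int_{t'}^{t''}\frac{\delta(s)}{\lambda(s)^2}\,ds-T^{-3/2},\qquad|B(t)|\le C\sqrt{\delta(t)}+T^{-3/2},\label{v1}\\
\int_J|U'-4B|\,dt=o(1)\quad\text{as }T\to\infty\text{ with $H$ fixed}.\label{v2}
\end{gather}
\end{proposition}

\begin{proof}
We have $\sum_J\sqrt{\delta_n}\le\sqrt H$. By \eqref{speed}, $\lambda\sim_H1$ and $|\xi|\lesssim_H1$ on $J$, and $\Omega(J)\lesssim_HT^{1/100}$. Take $L=R_0$, and let $t_*=t_n$ be a time with $\delta_n\le H/T^2$. By \eqref{utail}, $\cE\lesssim_HT^{-2}$. So the error terms in \eqref{m1} and \eqref{m2} have integrals $O_H(T^{-2+2/25})$.

Fix $t\in J$, and pass to the frame of $t$. This changes $R$ and $K$ by factors comparable to $1$ in terms of $H$. Let $g$ be the approximant, $w=v-g$, and $\delta'=\delta(t)+T^{-20}\lesssim_HT^{-1}$. By \eqref{tail}, for large $T$,
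\begin{equation}\label{w}
\|w\|_2^2+\int_{|x|>R_0/8}(|g|^2+|\nabla g|^2)\lesssim\delta',\qquad\|\nabla w\|_2^2\lesssim K^2\delta'=o(1).
\end{equation}
In particular $\|v\|_{H^1}\lesssim1$.

\emph{Lower bound for $D_R$.} Both cutoffs in $\chi v$ take values in $[0,1]$. Hence $\bM(\chi v)\le m$ and $\|u-\chi v\|_2^2\le2(|m|-M(\chi v))=o(1)$. By \eqref{defect} and Lemma \ref{def}(2),
\[
\delta(t)\le E_*(\chi v)+\|u-\chi v\|_2^2\lesssim E_*(\chi v).
\]
By \eqref{w} and \eqref{GN}, the first two errors in Lemma \ref{low} are $O(K^2\delta'^2+R_0^{-2}\delta')=o(\delta')$. For the third, the sum of $\frac R{|x|}1_{|x|>R/4}$ over our radii is at most $8\cdot1_{|x|>R_0/4}$. So the average of the third error is $O(\delta'/\log T)$. Thus the average of $D_R$ is at least $c\delta(t)-T^{-20}$. Together with \eqref{m1}, this proves the first inequality in \eqref{v1}.

\emph{Bound for $B_R$.} Since $R^2\delta'=o(1)$, \eqref{tail} and \eqref{w} give
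\[
\int\min(R,|x|)^2(|g|^2+|\nabla g|^2+\rho)\lesssim1 .
\]
Hence the gradient field $\mathsf X=\nabla\Gamma_R*\rho$ satisfies $|\mathsf X|\lesssim\min(R,1+|x|)$ and $|\operatorname{div}\mathsf X|\lesssim1$. Expand $B_R=\int\mathsf X\cdot p$ using $v=g+w$. Use \eqref{ban} for the term quadratic in $g$, and integrate by parts in the term containing $g$ and $\nabla w$. We obtain
\[
|B_R|\lesssim\sqrt{E(g)}+\|w\|_2+R\|w\|_2\|\nabla w\|_2\lesssim\sqrt{\delta'}\,(1+RK\sqrt{\delta'})\lesssim\sqrt{\delta'} .
\]
The constant does not depend on $H$ once $T$ is large.

\emph{Proof of \eqref{v2}.} The field $\nabla\beta_{R_0}-\nabla\Gamma_R$ is odd, vanishes for $|x|\le R_0$, and is $O(R)$. By \eqref{w}, $\iint_{|x-y|>R_0}|p(x)|\rho(y)\lesssim K\delta'$. So \eqref{m2} gives $\int_J|U'-4B|\,dt\lesssim_HT^{-1+2/25}$.
\end{proof}

\section{The proof of Theorem \ref{rigid}}\label{s6}

\subsection{Decay of the defect and monotonicity of the scale}

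\begin{lemma}\label{decay}
If $\eta_*$ is small enough and $\delta(t)\le\eta_*$ on $[0,T_+)$, then $\sum_{n\ge n_0}\delta_n\lesssim1/n_0$ for all $n_0\ge1$.
\end{lemma}

\begin{proof}
By \eqref{v1} and Lemma \ref{par}, there is $C_1$ independent of $H$ such that, for a block as in Proposition \ref{vir} and $n_1\le n_2$ in it,
\begin{equation}\label{disc}
\sum_{n_1\le n\le n_2}\delta_n\le C_1\big(\sqrt{\delta_{n_1}}+\sqrt{\delta_{n_2}}+T^{-3/2}\big).
\end{equation}
Fix $H_0\ge1$ with $C_1(2\sqrt{H_0}+1)\le H_0/2$. Consider the statement
\[
(\star_T)\qquad\sum_{n\le n'<n+T}\delta_{n'}\le H_0/T\quad\text{for all }n\ge2T .
\]
It holds for a fixed integer $T=T_1\ge T_0(16H_0)$ if we take $\eta_*=H_0/T_1^2$.

Assume $(\star_T)$ for some $T\ge T_1$, and let $n\ge4T$. The block $[n-T,n+3T)$ satisfies the hypothesis of Proposition \ref{vir} with $H=16H_0$. Its first and last quarters contain indices $n_1,n_2$ with $\delta_{n_1},\delta_{n_2}\le H_0/T^2$. By \eqref{disc}, the sum over $[n,n+2T)$ is at most $H_0/2T$. This is $(\star_{2T})$. The lemma follows by summing over dyadic blocks.
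\end{proof}

By Cauchy--Schwarz and \eqref{speed}, we obtain
\begin{equation}\label{dy}
\sum_{n_0\le n\le2n_0}\sqrt{\delta_n}\lesssim1,\qquad\lambda_n\sim\lambda_{n_0}\quad\text{for }n_0\le n\le2n_0 .
\end{equation}

\begin{lemma}\label{mono}
Under the same hypothesis, for each $\eps>0$ we have $\lambda_n\lesssim_{u,\eps}n^\eps\lambda_{n'}$ whenever $n\ge1$ and $n'\le n$.
\end{lemma}

\begin{proof}
Put
\[
W_n=\frac12\iint_{|x-y|\le\lambda_n\log n}|x-y|^2|u(t_n,x)|^2|u(t_n,y)|^2\,dx\,dy .
\]
By compactness, \eqref{utail} and $\delta_n\lesssim1/n$, we have $W_n\sim\lambda_n^2$ for large $n$. In view of \eqref{dy}, it suffices to show that $\limsup W_{2n}/W_n\le1$.

Fix an integer $\Lambda\ge8$. For large $n$, apply Proposition \ref{vir} to the block $[n,\Lambda n)$ with $H=C\Lambda$. In its normalization $\lambda_n=1$. By Lemma \ref{decay}, there is $n''\in[\Lambda n/2,\Lambda n)$ with $\delta_{n''}\lesssim(\Lambda n)^{-2}$. Using \eqref{v1} with $t''=t_{n''}$, we get $B(t)\le C/\Lambda n$ on $[t_n,t_{2n}]$. This interval has length $O(n)$ by \eqref{dy}. Neither constant depends on $\Lambda$. So \eqref{v2} gives
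\[
U(t_{2n})\le U(t_n)+C/\Lambda+o(1).
\]
At the times $t_n$ and $t_{2n}$, \eqref{utail} shows that $U$ differs from $W_n$ and $W_{2n}$, respectively, by $O(R_0^2n^{-1/2}+1/\log n)=o(1)$. Let $n\to\infty$, and then $\Lambda\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}

\subsubsection{Part A: infinite time blowup}
Suppose that $T_+=\infty$ and that $u$ is not a soliton, so that $\delta(t)>0$ for all $t$. Since $\sum\lambda_n^2=\infty$, there are infinitely many $n$ with $\lambda_n\ge n^{-0.55}$. For such $n$, Lemma \ref{mono} and \eqref{dy} give $\nu_{n'}\lesssim_un^{0.6}$ for all $n'\le2n$. Let $J$ be the block $[0,2n]$. By \eqref{speed} and \eqref{dy},
\[
\Omega(J)\lesssim_un^{0.6}(\log n+n^{0.01})\lesssim n^{0.61}.
\]
Choose $n_*\in[n,2n]$ with $\delta_{n_*}\lesssim n^{-2}$, and boost so that $\xi_{n_*}=0$. Apply Corollary \ref{err} with $t_*=t_{n_*}$, $L=n^{0.7}$ and $K=n^{0.8}$. By \eqref{utail}, $\cE\lesssim_un^{-2}$. By \eqref{en} and scaling, $E(v(t_*))\lesssim_uK^2n^{-2}$. Taking $g=v(0)$ in \eqref{defect} and using \eqref{ac}, we conclude that
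\[
\delta(0)\le\lambda_0^2E(v(0))+\|u(0)-v(0)\|_2^2\lesssim_un^{-0.4}.
\]
Letting $n\to\infty$ gives $\delta(0)=0$, a contradiction.

\subsubsection{Part B: finite time blowup}
Suppose that $T_+<\infty$. By Lemma \ref{decay} and \eqref{speed}, $\delta(t)\to0$ and $\lambda_{n+1}/\lambda_n\to1$. Since $T_+-t_n=\tau_0\sum_{n'\ge n}\lambda_{n'}^2$, it follows that
\[
b(t):=\frac{\lambda(t)^2}{4(T_+-t)}\to0\qquad\text{as }t\to T_+ .
\]
Translate time so that $T_+=0$, and let $\tilde u$ be the transform \eqref{pc} of $u$. It is a solution with mass vector $m$, defined for all large times. Modulo $\mathcal G$, $\tilde u(-1/t)$ equals $e^{i|x|^2/4|t|}u(t)$, and hence equals $e^{ib(t)|x|^2}f_t$.

So $\tilde u$ is almost periodic, with compact set $\{e^{ib|x|^2}f:|b|\le1,\ f\in\cK\}$, and its defect tends to zero. By Part A, applied from a large time on, $\tilde u$ has the form \eqref{sol}. Inverting \eqref{pc} gives \eqref{psol}. \qed

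\section{Proofs of Corollary \ref{cor} and Theorem \ref{gen}}\label{s7}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\bM(f)\le m$, $d_j=\|\nabla f_j\|_2$ and $s=2\sum m_j/(m_j+M_0)\le1$. H\"older's inequality, \eqref{GN} and Cauchy--Schwarz give
\begin{align*}
\frac{M_0}2\int G(f)&\le\sum_{j,k}a_{jk}\sqrt{m_jm_k}\,d_jd_k=2\Big(\sum_j\sqrt{m_j}\,d_j\Big)^2-\sum_jm_jd_j^2\\
&\le s\sum_j(m_j+M_0)d_j^2-\sum_jm_jd_j^2\le sM_0\sum_jd_j^2 .
\end{align*}
So $\kappa(m)\le s$. If $u$ does not scatter, Theorem \ref{main} provides a ground state $Q$, and equality holds throughout for $f=Q$.

Equality in H\"older's inequality and in \eqref{GN} makes the $Q_j$ constant multiples of a single optimizer. Thus $d_j$ is proportional to $\sqrt{m_j}$. Equality in Cauchy--Schwarz makes $d_j$ proportional to $\sqrt{m_j}/(m_j+M_0)$. So the nonzero $m_j$ are equal, and their number $n$ is finite. Finally, $s=1$ gives $m_j=M_0/(2n-1)$.
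\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Put $F=\frac14\nabla G$ and $M_*=M_0/\gamma$. We repeat the proof of Theorem \ref{main}, with $\bM$ replaced by the scalar $M$ and $m$ replaced by a number $m\le M_*$. Time reversal replaces $G(z)$ by $G(\bar z)$, which is in the same class. Since $G(f)\le\gamma|f|^4$, \eqref{GN} gives
\begin{equation}\label{g}
E(f)\ge\tfrac12\|\nabla f\|_2^2-\frac{M(f)}{2M_*}\big\|\nabla|f|\big\|_2^2 .
\end{equation}
This yields \eqref{pos}. The local conservation laws and Sections \ref{s4}--\ref{s6} use only that $F$ is cubic, phase invariant and a gradient, and the same is true of the appendix.

The diagonal form of \eqref{sys} was used only in Lemmas \ref{two} and \ref{gs}. These enter the argument in three places: the use of Lemma \ref{two}(a) in \eqref{en}, Lemma \ref{def}(2), and the identification of functions with zero defect.

The first follows at once from \eqref{g}. For the second, $\|\nabla|g|\|_2\gtrsim1$ for $g$ near $\cK$, so \eqref{g} gives $E_*(g)\gtrsim M_*-M(g)\ge m-M(g)$. For the third, suppose that $Q\ne0$, $M(Q)\le M_*$ and $E(Q)=0$. Then $M(Q)=M_*$, $|Q|$ optimizes \eqref{GN}, $|\nabla Q|=|\nabla|Q||$ and $G(Q)=\gamma|Q|^4$. So $z=Q/|Q|$ is constant and $G(z)=\gamma$. As $z$ maximizes $G$ on the sphere, $F(z)=\gamma z$. Hence $Q$ has the stated form and generates a standing wave.
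\end{proof}

\appendix
\section{Proof of Theorem \ref{seq}}
We adapt the rigidity argument of \cite{D1,D3}. The max--min formula in Case 2 is a closed form of the smoothing algorithm in \cite{D1}. Suppose that the theorem fails. After a time translation, $\delta(t)\ge\bar\delta>0$ on $[0,T_+)$. For a block $J$, put $\Lambda(J)=\sum_J\nu_n$. By Lemma \ref{par}, $\Omega(J)\lesssim\Lambda(J)$.

\medskip\noindent\textbf{Case 1: $\Lambda(J)\le C\max_J\nu_n$ for all blocks $J$.}
Let $J$ consist of $T$ intervals, and let $\nu_n$ attain its maximum and minimum over $J$ at $n_+$ and $n_-$. Normalize $\nu_{n_+}=1$ and $\xi_{n_-}=0$. Then $\Omega(J)\lesssim1$ and $\nu_{n_-}\lesssim1/T$.

Apply Corollary \ref{err} with $t_*=t_{n_-}$, a fixed large $L$, and $K\ge100L$. As $T\to\infty$ with $K$ fixed, compactness gives $\|u_{>L}(t_*)\|_2\to0$ and $\|\nabla v(t_*)\|_2\to0$. By \eqref{ac},
\[
\bar\delta\le E(v(t_{n_+}))+\|u(t_{n_+})-v(t_{n_+})\|_2^2\lesssim o(1)+K^2(L/K)^\sigma .
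\]
This is false for large $K$.

\medskip\noindent\textbf{Case 2: $\Lambda(J)/\max_J\nu_n\to\infty$ along a sequence of blocks.}
Write $J=[n_1,n_2]$ and $\Lambda=\Lambda(J)$, and boost so that $\xi_{n_1}=0$. Take $t_*=t_{n_1}$, $L=C\Lambda$ and $K=\mu L$, with $\mu\ge100$ fixed. Then $\cE\le o(1)+\mu^{-\sigma}$ along the sequence.

For a fixed integer $q$, define
\[
\tilde\nu_n=\max_{\mathcal W}\min_{n'\in\mathcal W}\nu_{n'},
\]
where $\mathcal W$ runs over the sets of $q$ consecutive indices in $J$ that contain $n$. Then $C^{-q}\nu_n\le\tilde\nu_n\le\nu_n$. Each superlevel set of $\tilde\nu$ is a union of such windows. Counting the endpoints of its components and integrating over the level, we get
\begin{equation}\label{tv}
\sum|\tilde\nu_{n+1}-\tilde\nu_n|\le\frac2q\sum\tilde\nu_n .
\end{equation}
If $\tilde\nu_n>\tilde\nu_{n+1}$, then the optimal window for $n$ ends at $n$. Shifting it by one shows that $\tilde\nu_{n+1}=\nu_{n+1}$. The reverse case is symmetric. So whenever $\tilde\nu_n\ne\tilde\nu_{n+1}$, both are comparable to $\nu_n$, uniformly in $q$.

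Fix a large $A$. On $[t_{n_1},t_{n_2}]$, let $1/R(t)$ interpolate linearly between the values $\tilde\nu_n/A$ at the times $t_n$. Then $R(t)\gtrsim A\lambda(t)$, $R\sim A/\tilde\nu_n$ on $J_n$, and
\begin{equation}\label{Rp}
\int_{J_n}\frac{R'^2}R\,dt\lesssim A|\tilde\nu_{n+1}-\tilde\nu_n| .
\end{equation}
Put $\mathcal B(t)=B_{R(t)}/R(t)$. The field $\partial_R(R^{-1}\nabla\Gamma_R)(z)=-R^{-2}\nabla^2\Gamma_R(z)z$ is odd, radial and supported in $\{|z|\le2R\}$. Symmetrizing in $x,y$ and using \eqref{CS}, we get $|\partial_R(B_R/R)|\lesssim R^{-1}Z_R^{1/2}$. By \eqref{m1}, for every $\eps>0$,
\begin{equation}\label{Bp}
\mathcal B'\ge\frac{D_R-\eps Z_R}R-\frac C\eps\frac{R'^2}R-K|e_1| .
\end{equation}

Work on $J_n$ in the frame of $t_n$. We have $K/\nu_n\to\infty$ and $|\xi_n|\le K/100$. By Lemma \ref{par}, if $A$ is large and $J$ is far enough along the sequence, then $\chi v$ is uniformly close to $u$ in $L^2$, and the errors in Lemma \ref{low} have small integral over $J_n$. By \eqref{defect}, $E_*(\chi v)\gtrsim\bar\delta$. Also $|Z_R-D_R|\lesssim\|v\|_4^4+R^{-2}$. Hence, for small $\eps$ and large $A$, both independent of $q$,
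\[
\int_{J_n}\frac{D_R-\eps Z_R}R\,dt\gtrsim\frac{\bar\delta\,\tilde\nu_n}A
\]
in the original variables. Now choose $q$ so large that, by \eqref{tv} and \eqref{Rp}, the second term in \eqref{Bp} is absorbed. This gives
\[
\mathcal B(t_{n_2})-\mathcal B(t_{n_1})\ge c\Lambda-CK\cE,
\]
with $c>0$ independent of $\mu$ and $J$.

On the other hand, Galilean invariance and compactness give $|\mathcal B(t_n)|\lesssim\|(\nabla-i\xi_n)v(t_n)\|_2=o(K)$. Dividing by $\Lambda$ and passing to the limit, we find $c\lesssim\mu^{1-\sigma}$. This is false for large $\mu$. \qed

\end{document}
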